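# Momentum-selective spin-gap spectroscopy in a bosonic flux ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

Modulating the population imbalance between the legs of a bosonic flux ladder has been proposed as a way to distinguish the Meissner and vortex phases and to measure the spin gap. The proposal rests on simulations of up to six particles. We compute this response analytically in the thermodynamic limit. Within Luttinger-liquid theory, at any interaction strength, a uniform modulation is absorbed down to zero frequency in both phases. The response grows as $\omega^2$ in the vortex phase and as $\omega^4$ in the Meissner phase, and we express both prefactors through derivatives of the energy. We then show that, for densities per rung $n=1/3,1/4,\dots$, a modulation of wavevector $\pi n$ has a true threshold in the Meissner phase. This threshold is the gap that closes at the transition. For hard-core bosons with strong rung tunneling, we obtain the gap and the sub-gap continuum directly from the lattice Hamiltonian, and recover the $\omega^4$ law with its prefactor.

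## 1. Introduction

A two-leg ladder threaded by a magnetic flux is one of the simplest lattices on which interacting bosons display orbital magnetism. In its Meissner (M) phase the relative phase of the legs is locked and the corresponding "spin" sector is gapped. In its vortex (V) phase this sector is gapless [1]. The ground-state properties of both phases are well understood [2–4], and the ladder has been realized with weakly [5] and strongly [6] interacting atoms.

Much less is known about how to measure the spin gap. Calvanese Strinati, Gerbier and Mazza [7] proposed to modulate uniformly the population difference between the legs. They simulated open ladders with 24 rungs and up to six hard-core bosons, found that absorption is suppressed in the M phase, and identified its onset with the spin gap. They also remarked that a direct computation of the gap is impractical, because no quantum number labels the spin sector.

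Later work has addressed the Bogoliubov structure factor [8], the single-particle spectral function [9], the static imbalance induced by a current [10], and modulation spectroscopy of the rung Mott insulator [11]. To our knowledge, the low-frequency imbalance response of the interacting superfluid has not been calculated, and its onset has not been shown to be the gap that closes at the transition.

In this article, we obtain three results.

1. A uniform modulation has no threshold at generic flux. The two phases are distinguished by an exponent, and we give the leading term in each [Equations (7) and (11)].
2. The missing quantum number is the quasi-momentum. A modulation of wavevector $\pi n$ is not absorbed below the spin gap in the M phase, and is absorbed at all low frequencies in the V phase [Equations (13)–(15)].
3. For hard-core bosons with strong rung tunneling, the gap and the sub-gap line shape follow explicitly from the lattice model [Equations (21) and (24)].

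Several ideas come from earlier work. Band curvature is known to give a Luttinger liquid a conductivity proportional to $\omega^3$ [12], which is the analogue of our $\omega^4$ law. Fixing anharmonic couplings by thermodynamic derivatives is a standard method [13], as is the mobile-impurity theory of absorption edges [14]. The momentum counting follows [15]. The momentum of a vortex between coupled condensates was studied in mean-field theory in [16], and the static structure factor of the V phase is known to be singular at $\pi n$ [3].

Results 1 and 2 are low-energy results, derived from the standard Luttinger-liquid description of the two phases. Result 3 is a systematic expansion that does not use this description. We perform no simulations.

The article is organized as follows. Sections 2 and 3 introduce the model and its low-energy description. Section 4 treats the uniform modulation and Section 5 the modulation at wavevector $\pi n$. Section 6 deals with hard-core bosons. Experimental aspects are discussed in Section 7, and we conclude in Section 8. Two appendices contain the perturbative calculations.

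## 2. Model and notations

We consider $N$ bosons at zero temperature on a periodic ladder with $L$ rungs, and set $\hbar=1$. In the translationally invariant gauge,

$$
\hat H_0=-J\sum_{j,m}\left(e^{i\Phi m}\hat d^\dagger_{j,m}\hat d_{j+1,m}+{\rm H.c.}\right)-J_\perp\sum_j\left(\hat d^\dagger_{j,+}\hat d_{j,-}+{\rm H.c.}\right)+\frac U2\sum_{j,m}\hat n_{j,m}(\hat n_{j,m}-1).
\tag{1}
$$

The leg index $m=\pm1/2$ is abbreviated as $\pm$. This is the model of [7], up to a sign change of $\hat d_{j,-}$. We take $U>0$ and $0\le\Phi<\pi$, and write

$$c=\cos(\Phi/2),\qquad s=\sin(\Phi/2).$$

We choose $N$ even and $n=N/L=1/\ell$, with $\ell\ge3$ an integer. This covers all the densities used in the time-dependent simulations of [7].

The spin imbalance at wavevector $q$ is $\hat N_s(q)=\sum_je^{iqj}(\hat n_{j,+}-\hat n_{j,-})$, and $\hat N_s=\hat N_s(0)$. Its spectral function per rung is

$$
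\chi''(q,\omega)=\frac\pi L\sum_\lambda|\langle\lambda|\hat N_s(q)|0\rangle|^2\,\delta(\omega-E_\lambda+E_0),
\tag{2}
$$

where $|\lambda\rangle$ are the eigenstates of $\hat H_0$, and $L\to\infty$ is understood. The ladder is driven by $\delta_1\sin(\omega t)\sum_j\cos(qj)(\hat n_{j,+}-\hat n_{j,-})$. In linear response, the energy absorption rate per rung is $\delta_1^2\omega\chi''/2$ for $q=0$, and $\delta_1^2\omega\chi''/4$ for $0<q<\pi$.

At nonzero flux, exchanging the legs is not a symmetry. Two combined operations are: the unitary map $\mathcal P:\hat d_{j,m}\to\hat d_{-j,-m}$ and the antiunitary map $\mathcal T:\hat d_{j,m}\to\hat d_{j,-m}$. The operator $\hat N_s$ is odd under both.

## 3. Low-energy description of the two phases

We characterize the phases by their usual low-energy spectra [1–3,17].

**M phase.** There is one Luttinger liquid, with density fluctuation $\rho$ and phase gradient $w=\partial_x\theta$. The winding number is $W=\int w\,dx/2\pi$. A low-energy state has momentum $2\pi nW$ plus the momentum of its phonons. We set $X=\rho$ and $Y=w$.

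**V phase.** There are two components, $(\rho_\pm,w_\pm)$, which $\mathcal P$ and $\mathcal T$ exchange. They are the two legs at small $J_\perp$, and the two band minima at small $U$. Each has mean density $n/2$, so unit winding in one component carries momentum $\pi n$. We take the vortex density to be incommensurate. With $\rho_{c,s}=\rho_+\pm\rho_-$ and $w_{c,s}=(w_+\pm w_-)/2$, measured from their ground-state values, we set $X=(\rho_c,w_s)$ and $Y=(w_c,\rho_s)$.

In both phases $X$ is even and $Y$ is odd under $\mathcal P$ and under $\mathcal T$, and

$$[X_a(x),Y_b(x')]=i\delta_{ab}\,\partial_{x'}\delta(x-x').$$

Let $e(X,Y,h)$ be the energy per rung of the homogeneous state of $\hat H_0+h\hat N_s$ with given $X$ and $Y$. By symmetry, $e(X,Y,h)=e(X,-Y,-h)$.

The low-energy forms of $\hat H_0$ and $\hat N_s$ contain every local operator allowed by symmetry. Their polynomial parts without additional gradients are fixed by expectation values in homogeneous states. For $\hat H_0$ this part is the Taylor expansion of $e$ [13]. For $\hat N_s$ it is the Taylor expansion of $\partial_he$, by the Hellmann–Feynman theorem.

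The quadratic Hamiltonian is

$$
\hat H_{\rm LL}=\frac12\int dx\left(X^TM_XX+Y^TM_YY\right),
\tag{3}
$$

where $M_X$ and $M_Y$ are the Hessians of $e$. Let $G$ be the positive matrix solving $GM_XG=M_Y$. We write $G=SS^T$, and use the freedom to multiply $S$ by a rotation to obtain $S^TM_XS={\rm diag}(v_a)$. Then $S^{-1}M_YS^{-T}={\rm diag}(v_a)$ as well, and (3) is diagonalized by

$$
X=S\,\frac{\mathcal R+\mathcal L}{\sqrt2},\qquad Y=S^{-T}\,\frac{\mathcal R-\mathcal L}{\sqrt2},\qquad \mathcal R_a=\sum_{k>0}\sqrt{\frac kL}\left(\hat a_{a,k}e^{ikx}+{\rm H.c.}\right).
\tag{4}
$$

The field $\mathcal L_a$ is the left-moving counterpart of $\mathcal R_a$, and the phonon energies are $v_a|k|$. In the M phase $G=K/\pi$, with

$$
v=\sqrt{e_{nn}e_{ww}},\qquad K=\pi\sqrt{e_{ww}/e_{nn}}.
\tag{5}
$$

Subscripts on $e$ denote derivatives. Those with respect to $w$ can be computed from the ground-state energy by adding a Peierls phase $w$ to every leg link.

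A vertex operator that changes $\int X$ by $Q_X$ and $\int Y$ by $Q_Y$ has scaling dimension

$$
D=\frac1{4\pi}\left(Q_X^TG^{-1}Q_X+Q_Y^TGQ_Y\right).
\tag{6}
$$

A term of dimension $D$ in $\hat N_s(q)$ contributes at most $\omega^{2D-2}$ to $\chi''$.

The lattice also allows an umklapp operator, of dimension $D_u$. It breaks the conservation of $W$ and contributes at most $\omega^{2D_u-4}$. We assume $D_u>4$, which makes it negligible below. In the M phase $D_u=\ell^2K$, so at $n=1/4$ the condition is $K>1/4$.

## 4. Response to a uniform modulation

### 4.1 Results for the Meissner phase

We show that, as $\omega\to0$,

$$
\boxed{\;\chi''(0,\omega)\simeq\frac{\Gamma^2}{1536\,K\,v^3}\,\omega^4,\qquad \Gamma=\left.\frac{\partial^2\ln K}{\partial w\,\partial h}\right|_{w=h=0}\;}
\tag{7}
$$

where $K(n,w,h)$ is defined by (5).

Since $\hat N_s$ is odd under $\mathcal T$, each of its terms contains an odd number of factors $w$. Since it is even under $\mathcal{PT}$, each contains an even number of additional gradients. Up to dimension three, the only term with additional gradients is the total derivative $\partial_x^2w$. Therefore

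$$
\hat N_s=\int dx\left[e_{hw}\,w+e_{hnw}\,\rho w+\tfrac12e_{hnnw}\,\rho^2w+\tfrac16e_{hwww}\,w^3+\dots\right].
\tag{8}
$$

The first two terms are proportional to the winding number and to the phonon momentum. They commute with the whole low-energy Hamiltonian, anharmonic terms included, so they cause no absorption.

In the cubic terms we substitute $\rho=\sqrt{K/2\pi}\,(\mathcal R+\mathcal L)$ and $w=\sqrt{\pi/2K}\,(\mathcal R-\mathcal L)$. The operators $\int\mathcal R^3$ and $\int\mathcal L^3$ annihilate the phonon vacuum, because phonons moving in one direction cannot have zero total momentum. Using $e_{nn}=\pi v/K$ and $e_{ww}=vK/\pi$, the remainder is

$$
\frac v4\sqrt{\frac\pi{2K}}\left(\frac{e_{hnnw}}{e_{nn}}-\frac{e_{hwww}}{e_{ww}}\right)\int dx\left(\mathcal R^2\mathcal L-\mathcal R\mathcal L^2\right).
\tag{9}
$$

The derivatives $e_{www}$, $e_{hww}$, $e_{nnw}$ and $e_{hnn}$ vanish by symmetry. The first bracket in (9) therefore equals $-2\Gamma$, and the squared coefficient of the integral is $\pi v^2\Gamma^2/8K$.

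The operator $\int\mathcal R^2\mathcal L$ creates phonons with momenta $k_1$, $k_2$ and $-(k_1+k_2)$. Its spectral function is

$$
2\pi\int_0^\infty\frac{dk_1\,dk_2}{(2\pi)^2}\,k_1k_2(k_1+k_2)\,\delta\big(\omega-2v(k_1+k_2)\big)=\frac{\omega^4}{384\pi v^5}.
\tag{10}
$$

The operator $\int\mathcal R\mathcal L^2$ gives the same amount. Multiplying the sum by $\pi v^2\Gamma^2/8K$ yields (7).

The anharmonic terms of the Hamiltonian do not change this leading behaviour. The non-resonant ones add powers of $\omega$. The resonant ones spread states of momentum $k$ over an energy window $O(k^2)$ without changing their total weight [13,14].

### 4.2 Results for the vortex phase

Define $C_{ab}=\partial^3e/\partial h\,\partial X_a\,\partial Y_b$. The low-frequency law is now

$$
\boxed{\;\chi''(0,\omega)\simeq\frac{\left[(GC-C^TG)_{12}\right]^2}{4\,(v_1+v_2)^3\,\det G}\;\omega^2\;}
\tag{11}
$$

Up to dimension two, $\hat N_s$ consists of the conserved quantities $\int Y_a$ and of $\int X^TCY$. With $C'=S^TCS^{-T}$, the part of $X^TCY$ that contains both directions of motion is

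$$
\tfrac12\left(C'_{12}-C'_{21}\right)\left(\mathcal L_1\mathcal R_2-\mathcal R_1\mathcal L_2\right).
$$

Each of the two products has spectral function

$$
\pi\int_0^\infty\frac{dk}{2\pi}\,k^2\,\delta\big(\omega-(v_1+v_2)k\big)=\frac{\omega^2}{2(v_1+v_2)^3}.
$$

Finally, $C'-C'^T=S^{-1}(GC-C^TG)S^{-T}$ is an antisymmetric $2\times2$ matrix. Hence $C'_{12}-C'_{21}=(GC-C^TG)_{12}/\det S$, and (11) follows.

Besides umklapp, one vertex operator carries zero momentum: the one that creates two vortices [4]. The V phase is stable only if its dimension $D_2$ exceeds 2. It commutes with $\int Y_a$, so its contribution is at most of order $\omega^{2D_2-2}$, which is subleading.

### 4.3 Discussion

An operator odd under $\mathcal P$ can create a counter-propagating pair of phonons only if they belong to different branches. The V phase has two branches, while the M phase has one and needs a third phonon. This is why the exponents differ.

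Both prefactors are generically nonzero, as Section 6 and Appendix B show. The expectation of [7] that $\chi''$ vanishes below the spin gap thus fails at generic flux. It holds at $\Phi=0$, where leg exchange is a symmetry and $\Gamma=0$.

Open boundaries add further low-frequency absorption in the M phase. The first term of (8) becomes $e_{hw}[\theta(L)-\theta(0)]$, with

$$\theta(x)=\sum_{\nu\ge1}(K\nu)^{-1/2}\cos(\pi\nu x/L)\,(\hat a_\nu+\hat a_\nu^\dagger).$$

It excites single phonons at $\omega=\pi v\nu/L$, for odd $\nu$, with squared matrix element $4e_{hw}^2/K\nu$. Averaged over frequency, this adds $2\pi e_{hw}^2/(KL\omega)$ to $\chi''$, which dominates (7) in short ladders.

## 5. Spin-gap spectroscopy at wavevector $\pi n$

### 5.1 Selection rule

A vortex is a $2\pi$ phase slip on one leg. That leg has density $n/2$, so the vortex carries momentum $\pi n$, an allowed momentum for even $N$. We therefore define

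$$
\Delta=\lim_{L\to\infty}\left[E_{\min}(P_0+\pi n)-E_0\right],
\tag{12}
$$

where $E_{\min}(P)$ is the lowest energy at total quasi-momentum $P$, and $P_0$ is the ground-state momentum. Momentum conservation gives, exactly,

$$
\boxed{\;\chi''(\pi n,\omega)=0\quad\text{for}\quad\omega<\Delta\;}
\tag{13}
$$

In the M phase, winding changes the momentum by multiples of $2\pi n$. So does a reciprocal lattice vector, since $2\pi=2\pi n\ell$. A state at $P_0+\pi n$ would thus need a phonon momentum of at least $\pi n$ in absolute value. A state of small energy $\epsilon$ has phonon momentum at most of order $\epsilon/v$. Hence $\Delta>0$.

In the V phase, adding unit winding to one component changes the momentum by $\pi n$ at a cost $O(1/L)$. Hence $\Delta=0$.

Equation (12) is a difference between the lowest energies of two symmetry sectors, so it can be computed without any time evolution. Momentum modulo $2\pi n$ records the parity of the number of vortices. The definition therefore survives the pair-creation processes that can split the transition in two [4]. In that case $\Delta$ refers to the boundary of the M phase.

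### 5.2 Line shapes

For the edge in the M phase we make the usual assumption [14] that the threshold state is a single mobile defect with a smooth dispersion. This holds in the two limits treated below, and (13) does not depend on it.

The dispersion is even in $P$ and has period $2\pi n$, so the defect is at rest at $P=\pi n$. The momentum is then carried by a phase step, $\int w\,dx=\pi$.

A defect at rest at $x=0$ couples to the liquid through $(\partial_n\Delta)\rho(0)$, where the derivative is taken along the smooth defect branch. A coupling to $w(0)$ is forbidden by $\mathcal P$. Completing the square in (3) shows that the defect binds

$$N_d=-\frac{\partial_n\Delta}{e_{nn}}=-\frac{\partial\Delta}{\partial\mu}$$

particles, where $\mu$ is the chemical potential.

Creating the defect at fixed $N$ therefore acts on the liquid as a vertex operator with $Q_X=-N_d$ and $Q_Y=\pi$. By (6), its dimension is $D=K/4+N_d^2/4K$. The recoil energy is of order $(\omega-\Delta)^2$ and can be neglected, so the correlator decays as $e^{-i\Delta t}t^{-2D}$. Its Fourier transform gives

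$$
\chi''(\pi n,\omega)\propto(\omega-\Delta)^\alpha\,\Theta(\omega-\Delta),\qquad \alpha=\frac K2+\frac{N_d^2}{2K}-1.
\tag{14}
$$

In the V phase, the leading operators of momentum $\pi n$ wind one component once. They have $Q_X=(0,\pm\pi)$ and $Q_Y=(\pi,0)$, so that

$$
\chi''(\pi n,\omega)\propto\omega^{2D_V-2},\qquad D_V=\frac\pi4\left[G_{11}+(G^{-1})_{22}\right].
\tag{15}
$$

For decoupled hard-core legs $D_V=1$, and the response tends to a constant as $\omega\to0$.

### 5.3 Results for weakly coupled legs

For small $J_\perp$ and $\Phi$, the relative phase $\vartheta=\theta_+-\theta_-$ obeys the sine-Gordon model [1,3]

$$
\hat H_s=\int dx\left[\frac{v_0K_0}{4\pi}(\partial_x\vartheta+\Phi)^2+\frac{\pi v_0}{4K_0}\rho_s^2-g\cos\vartheta\right].
\tag{16}
$$

Here $v_0$ and $K_0$ refer to one leg, and $g\propto J_\perp$. Up to a constant, the flux enters only through $v_0K_0\Phi\,\hat Q$, where $\hat Q=\int\partial_x\vartheta\,dx/2\pi$ is the conserved soliton number.

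The harmonic of the leg density at wavevector $\pi n$ changes $\hat Q$ by one [3]. If $\Delta_0$ is the soliton rest energy, the threshold (12) is

$$
\Delta=\Delta_0-v_0K_0\Phi.
\tag{17}
$$

It closes linearly at $\Phi_c=\Delta_0/v_0K_0$, the known transition point [1,3].

The uniform operator $\hat N_s=\int\rho_s\,dx$, in contrast, commutes with $\hat Q$. Its spectrum in the model (16) is therefore independent of $\Phi$ for all $\Phi<\Phi_c$. The lowest line is the lightest breather, whose energy is $2\Delta_0\sin[\pi/(8K_0-2)]$ [3]. For hard-core bosons this equals $\Delta_0$. The uniform resonance thus stays at its zero-flux position while the gap (17) closes.

## 6. Results for hard-core bosons

### 6.1 Effective Hamiltonian

We now take $U=\infty$ and $J_\perp\gg J/c$, and work directly on the lattice. At low energy each rung is empty or holds one boson in its lower orbital. After a Jordan–Wigner transformation to fermions $\hat f_j$, and to first order in $h$, the effective Hamiltonian is $\hat H^{(1)}+\hat H^{(2)}$, with

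$$
\hat H^{(1)}=\sum_k\epsilon(k)\hat f_k^\dagger\hat f_k,\qquad \epsilon(k)=-2J\left(c\cos k+\frac{sh}{J_\perp}\sin k\right),
\tag{18}
$$

$$
\hat H^{(2)}=-\frac{J^2}{2J_\perp}\sum_j\hat\eta_j^\dagger\left(s^2+\cos\Phi\,\hat f_j^\dagger\hat f_j\right)\hat\eta_j,\qquad \hat\eta_j=\hat f_{j+1}-\hat f_{j-1}.
\tag{19}
$$

Expansions of this kind at $h=0$ appear in [2,18]. We need the dependence on $h$, and our coefficients differ from those printed in the supplement of [2]. Appendix A therefore gives the derivation and two exact checks.

The $s^2$ term of (19) adds $-(2J^2s^2/J_\perp)\sin^2k$ to the dispersion. The interaction scatters a pair $(k_1,k_2)$ into a pair $(k_3,k_4)$ of the same total momentum, with amplitude $V/L$, where

$$
V=-\frac{2J^2\cos\Phi}{J_\perp}(\sin k_1-\sin k_2)(\sin k_3-\sin k_4).
\tag{20}
$$

We denote its diagonal part by $F(k,k')=-(2J^2\cos\Phi/J_\perp)(\sin k-\sin k')^2$. At leading order the ground state is a Fermi sea with $k_F=\pi n$, $v=2Jc\sin k_F$ and $K=1$.

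### 6.2 The spin gap

The lowest free-fermion state of momentum $\pi n$ has a hole at $k=0$ and a particle at $k_F$ (Appendix A). To first order in $\hat H^{(2)}$, the single-particle energy at $h=0$ is

$$
\tilde\epsilon(k)=-2Jc\cos k-\frac{2J^2s^2}{J_\perp}\sin^2k+\int_{-k_F}^{k_F}\frac{dk'}{2\pi}F(k,k').
$$

The integral equals $-(2J^2/J_\perp)\,n\cos\Phi\,\sin^2k$ plus a constant. The gap $\tilde\epsilon(k_F)-\tilde\epsilon(0)$ is then

$$
\boxed{\;\Delta=2Jc\,(1-\cos\pi n)\left(1-\frac{J_\perp^*}{J_\perp}\right)+O\!\left(\frac{J^3}{J_\perp^2}\right),\qquad J_\perp^*=\frac Jc\,(s^2+n\cos\Phi)(1+\cos\pi n)\;}
\tag{21}
$$

This is of order $J$, whereas the uniform resonance, which excites the upper rung orbital, lies near $2J_\perp$.

At leading order, $\hat N_s(q)$ moves a fermion from $k$ to $k+q$ with amplitude $-(Js/J_\perp)[\sin k+\sin(k+q)]$ (Appendix A). The density of these transitions at threshold is $1/2\pi v$ per rung. The response therefore jumps from zero to

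$$
\chi''(\pi n,\Delta^+)=\frac{Js^2\sin\pi n}{4cJ_\perp^2}.
\tag{22}
$$

At the next order the step acquires the exponent (14). Since $\mu=\tilde\epsilon(k_F)$ and $\partial_n\tilde\epsilon(0)=F(0,k_F)$, we have $|N_d|=1-F(0,k_F)/\pi v$. The correction to $K$ cancels in (14), leaving

$$\alpha=\frac{J\cos\Phi\,\sin\pi n}{\pi cJ_\perp}.$$

The edge is thus divergent for $\Phi>\pi/2$.

### 6.3 Sub-gap absorption

In the low-energy subspace (Appendix A),

$$
\hat N_s=-\frac{2Js}{J_\perp}\sum_k\sin k\;\hat f^\dagger_k\hat f_k+O(J^3/J_\perp^3).
\tag{23}
$$

The displayed term commutes with $\hat H^{(1)}$. We use the identity $\omega\langle\lambda|\hat N_s|0\rangle=\langle\lambda|[\hat H_0,\hat N_s]|0\rangle$. At leading order the commutator is that of (19) with (23), and it can be evaluated between free-fermion states.

The final states have holes at $\kappa\pm y$ and particles at $\kappa\pm y'$. Each state is counted once if

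$$|\kappa|<k_F,\qquad 0<y<k_F-|\kappa|,\qquad k_F+|\kappa|<y'<\pi.$$

Their energy is $\omega=4Jc\cos\kappa\,(\cos y-\cos y')$, and the operator (23) changes by $\omega\,(s/cJ_\perp)\tan\kappa$. Multiplying by (20) gives

$$
|\langle\lambda|\hat N_s|0\rangle|=\frac{|\mathcal G\sin\kappa\cos\kappa|}{L}\,\sin y\,\sin y',\qquad \mathcal G=\frac{8J^2s\cos\Phi}{cJ_\perp^2}.
$$

The sum over states is $2(L/2\pi)^3\int d\kappa\,dy\,dy'$. At leading order in $J/J_\perp$, for fixed $\omega>0$, we obtain

$$
\chi''(0,\omega)=\frac{\mathcal G^2}{4\pi^2}\int d\kappa\,dy\,dy'\,(\sin\kappa\cos\kappa\sin y\sin y')^2\,\delta\big(\omega-4Jc\cos\kappa\,(\cos y-\cos y')\big).
\tag{24}
$$

For $\Phi\ne0,\pi/2$, this is positive on the whole interval $0<\omega<8Jc$, which extends below $\Delta$ and lies far below $2J_\perp$.

At small $\omega$ the delta function imposes $y'-y=u$, with $u=\omega/2v$, and $y$ ranges over an interval of length $u-2|\kappa|$. Since $\int_{-u/2}^{u/2}\kappa^2(u-2|\kappa|)\,d\kappa=u^4/48$,

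$$
\chi''(0,\omega)\simeq\frac{\mathcal G^2\sin^4k_F}{4\pi^2}\,\frac{u^4}{96v}=\frac{s^2\cos^2\Phi}{3072\,\pi^2c^7\sin\pi n}\;\frac{\omega^4}{JJ_\perp^4}.
\tag{25}
$$

This provides an independent test of (7). The state with phase gradient $w$ is the Fermi sea between $k_\pm=w\pm\pi n$. Regard its first-order energy as a function of $k_\pm$. Then

$$\partial_+\partial_-e=-\frac{F(k_+,k_-)}{4\pi^2},\qquad (\partial_+^2+\partial_-^2)e\simeq\frac{\epsilon'(k_+)-\epsilon'(k_-)}{2\pi}.$$

Using $\partial_w=\partial_++\partial_-$ and $\partial_n=\pi(\partial_+-\partial_-)$ in (5), we find

$$
K\simeq1-\frac{F(k_+,k_-)}{\pi[\epsilon'(k_+)-\epsilon'(k_-)]}=1+\frac{2J\cos\Phi\,\sin\pi n}{\pi J_\perp}\,\frac{\cos^2w}{c\cos w+(sh/J_\perp)\sin w}.
\tag{26}
$$

Hence $\Gamma=-2Js\cos\Phi\,\sin(\pi n)/(\pi c^2J_\perp^2)$. Inserting this in (7), with $K=1$ and $v=2Jc\sin\pi n$, reproduces (25) exactly.

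### 6.4 Comparison with existing data

Equation (21) is controlled only for $J_\perp\gg J/c$. Its zero at $J_\perp=J_\perp^*$ is therefore an extrapolation, and we do not claim it as a derivation of the phase boundary. For $n\to0$ it equals the exact free-boson value $2Js^2/c$. At $\Phi=0.8\pi$ it compares as follows with the transition points of [7], without any adjustable parameter. The last row lies outside our range of densities.

| $n$ | $J_\perp^*/J$ | $J_{\perp,c}/J$ from [7] | Method in [7] |
|---|---|---|---|
| 1/12 | 5.33 | about 6 | absorption, two particles |
| 1/6 | 4.65 | 4.5–5.0 | central charge |
| 1/4 | 3.88 | 3.8 | central charge |
| 1/2 | 1.62 | 1.50–1.75 | momentum distribution, large $U$ |

At $n=1/4$, the same extrapolation gives $\Delta/J\approx0.005$, $0.04$ and $0.06$ for $J_\perp/J=4$, $5$ and $6$. Among these three values, Ref. [7] finds absorption only for the first at $\omega=0.01J$, and for all three at $\omega=0.1J$. This suggests that those simulations detected vortices entering through the open ends, where momentum is not conserved. Such a signal would not grow with the length of the ladder, whereas (22) is a response per rung.

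## 7. Experimental considerations

The protocol requires a leg-dependent potential with a period of $2/n$ rungs, that is, eight rungs at $n=1/4$. It could be projected onto a box-trapped ladder like that of [6]. Because the selection rule (13) relies only on momentum, modulating a single leg or the total density gives the same threshold.

The envelope of the modulation should vanish smoothly at the ends of the ladder, to suppress the boundary absorption of Section 4.3. The drive must be weak, since two-photon processes reach the gapless sectors at order $\delta_1^4$. The temperature must lie below $\Delta$, which is lower than the temperatures of order $J$ reported in [6]. Strong interactions are preferable, because the exponents (14) and (15) are large when $K\gg1$.

## 8. Conclusions

We have derived the imbalance response of the interacting bosonic flux ladder in the thermodynamic limit. A uniform modulation does distinguish the two phases, as found numerically in [7], but the sharp distinction is between an $\omega^2$ law and an $\omega^4$ law. Its main resonance is not the gap that closes at the transition.

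That gap lies in the sector of momentum $\pi n$. A modulation at this wavevector measures it as a true absorption threshold, and the same quantum number makes it accessible to static calculations. For hard-core bosons we have computed the gap, the absorption edge and the sub-gap continuum explicitly. A controlled calculation of the critical line at strong rung tunneling remains open.

## Appendix A. Strong-rung expansion

**Effective Hamiltonian.** In the presence of $h$, a singly occupied rung has eigenstates $|u\rangle$ and $|u'\rangle$ with energies $-\Omega$ and $+\Omega$, where $\Omega=(J_\perp^2+h^2)^{1/2}$. The lower one has amplitudes $\sqrt{(1\pm\sigma)/2}$ on the two legs, with $\sigma=-h/\Omega$. Empty and doubly occupied rungs have zero energy. Let $\hat\beta_j^\dagger$ create a hard-core boson in $|u\rangle$ on rung $j$.

A hop from rung $j+1$ to rung $j$ acts on the leg index as $-J(c+is\tau_z)$, with $\tau_z=2m$. A hop from $j-1$ to $j$ acts as the adjoint. There are three processes:

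- A hop into $|u\rangle$ on an empty rung has amplitude $-J(c\pm is\sigma)$. This gives (18).
- A hop into $|u'\rangle$ on an empty rung has modulus $Js\sqrt{1-\sigma^2}$, with opposite signs for the two directions. It costs $2\Omega$.
- A hop onto an occupied rung has amplitude $-Jc\sqrt{1-\sigma^2}$ for both directions. It also costs $2\Omega$.

Second-order perturbation theory in the last two processes gives

$$
\hat H^{(2)}=-\frac{J^2(1-\sigma^2)}{2\Omega}\sum_j\left[s^2\,\hat\beta_{j-}^\dagger(1-\hat n_j)\hat\beta_{j-}+c^2\,\hat\beta_{j+}^\dagger\,\hat n_j\,\hat\beta_{j+}\right],
\tag{A.1}
$$

where $\hat\beta_{j\pm}=\hat\beta_{j+1}\pm\hat\beta_{j-1}$ and $\hat n_j=\hat\beta_j^\dagger\hat\beta_j$. This expression is even in $h$. The Jordan–Wigner transformation gives $\hat\beta^\dagger_{j-1}\hat\beta_{j+1}=\hat f^\dagger_{j-1}(1-2\hat n_j)\hat f_{j+1}$, which turns both combinations into $\hat\eta_j$. With $c^2-s^2=\cos\Phi$ we obtain (19).

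**Checks.** For one particle, (18) and (19) reproduce the expansion of the exact band $-2Jc\cos k-(J_\perp^2+4J^2s^2\sin^2k)^{1/2}$. Two hard-core bosons on one plaquette are free fermions on a ring with flux $\Phi+\pi$. Their ground-state energy is

$$-\sum_\pm\left(J^2+J_\perp^2\pm2JJ_\perp s\right)^{1/2}\simeq-2J_\perp-\frac{J^2c^2}{J_\perp},$$

in agreement with (A.1).

**The imbalance operator.** Let $\mathcal U(h)$ be the rotation of the rung basis followed by the Schrieffer–Wolff transformation, and let $\Pi$ project on the low-energy subspace. Differentiating $\hat H_{\rm eff}=\Pi\,\mathcal U^\dagger(\hat H_0+h\hat N_s)\,\mathcal U\,\Pi$ gives

$$
\Pi\,\mathcal U^\dagger\hat N_s\,\mathcal U\,\Pi=\partial_h\hat H_{\rm eff}-[\hat H_{\rm eff},\mathcal A],\qquad \mathcal A=\Pi\,\mathcal U^\dagger\partial_h\mathcal U\,\Pi.
\tag{A.2}
$$

The rung rotation is real, so by itself it does not contribute to $\mathcal A$. The leading term of $\mathcal A$ combines one hop with one flip between $u$ and $u'$. It is a translationally invariant nearest-neighbour hopping of order $J/J_\perp^2$, and thus commutes with $\hat H^{(1)}$. The commutator in (A.2) is therefore $O(J^3/J_\perp^3)$. Since $\partial_h\hat H^{(2)}=0$ at $h=0$, Equation (23) follows.

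For a bias $h_j$ that varies in space, the first-order amplitude becomes $-J[c\pm is(\sigma_j+\sigma_{j+1})/2]$. Its derivative gives the matrix element used in (22). The commutator in (A.2) is then $O(J^2/J_\perp^2)$, which is still subleading.

**Lowest state at momentum $\pi n$.** To each particle or hole of momentum $k$, assign the distance $\xi\in[0,k_F]$ from $k$ to the set $k_F+2k_F\mathbb Z$. Because $2\pi$ is a multiple of $2k_F$, a total momentum $k_F$ requires $\sum\xi\ge k_F$.

Measured from the Fermi level, a hole costs $\mathcal F(\xi)=\epsilon(k_F)-\epsilon(k_F-\xi)$. A particle costs at least

$$\epsilon(k_F+\xi)-\epsilon(k_F)=\mathcal F(\xi)+4Jc\cos k_F\,(1-\cos\xi)\ge\mathcal F(\xi).$$

The function $\mathcal F$ is concave and vanishes at zero, so $\mathcal F(\xi)\ge\xi\,\mathcal F(k_F)/k_F$. The total energy is therefore at least $\mathcal F(k_F)$. A hole at $k=0$ with a particle at $k_F$ attains this bound.

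## Appendix B. Weak interactions

We evaluate the prefactors of (7) and (11) to leading order in $U$. The lower band is $E=-2Jc\cos k-\Omega$, where now $\Omega=(J_\perp^2+B^2)^{1/2}$ and $B=h+2Js\sin k$. Its polarization is $\sigma=\partial_hE=-B/\Omega$.

**M phase.** The energy is $e=nE(w)+Un^2(1+\sigma^2)/4$, so $K^2\propto E_{kk}/(1+\sigma^2)$. With $z=2Js/J_\perp$,

$$
\Gamma=\frac{\sigma_{kkk}}{2E_{kk}}-\sigma_k\sigma_h=\frac{z(1+3z^2)}{2(2Jc-J_\perp z^2)}-\frac z{J_\perp}.
\tag{B.1}
$$

**V phase.** With one condensate in each band minimum [19], and full rather than fluctuating densities and gradients,

$$
e=\sum_\pm\left[\rho_\pm E(w_\pm)+\frac U4\rho_\pm^2(1+\sigma_\pm^2)\right]+U\rho_+\rho_-(1+\sigma_+\sigma_-).
\tag{B.2}
$$

At the minima $\sigma_+=-\sigma_-\equiv\sigma$ and $B_k/\Omega=c/s$. It follows that

$$\Omega^2=s^2(J_\perp^2+4J^2s^2),\qquad \sigma^2=1-\frac{J_\perp^2}{\Omega^2},\qquad \frac1{m^*}\equiv E_{kk}=\frac{\Omega\sigma^2}{s^2}.$$

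To leading order, $M_X={\rm diag}(g_c,n/m^*)$ and $M_Y={\rm diag}(n/m^*,g_s)$, with $g_c=U(3-\sigma^2)/4$ and $g_s=U(3\sigma^2-1)/4$. The phase is stable for $\sigma^2>1/3$. The velocities are $v_{c,s}=(ng_{c,s}/m^*)^{1/2}$, and $G={\rm diag}(n/m^*v_c,\;m^*v_s/n)$.

Differentiating (B.2) with respect to $h$ gives

$$C_{11}=C_{22}=\sigma_k,\qquad C_{12}=\tfrac12U\sigma\sigma_h,\qquad C_{21}=n\sigma_{kk}.$$

Corrections to $G_{12}$ enter (11) multiplied by $C_{22}-C_{11}=O(U)$ and are negligible. Using $\sigma_h=-(1-\sigma^2)/\Omega$ and $m^*\sigma_{kk}=\sigma_h(2+\cos\Phi)/\sigma$, Equation (11) becomes

$$
\chi''(0,\omega)\simeq\frac{v_c\,\sigma^2(1-\sigma^2)^2}{4v_s(v_c+v_s)^3\,\Omega^2}\left[\frac{2v_c}{3-\sigma^2}-\frac{(2+\cos\Phi)\,v_s}{\sigma^2}\right]^2\omega^2.
\tag{B.3}
$$

For $J_\perp\to0$ the square bracket tends to $-v_c(1+\cos\Phi)$, which is nonzero.
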